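\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem*{Conjecture}{Conjecture}
\setlist[enumerate]{label=\textup{\roman*.},itemsep=1pt}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Go}{\Gamma^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
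\DeclareMathOperator{\supp}{supp}

\title{A classification of Gaussian Markov random fields\\ on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian Markov random fields used on networks, such as the Whittle--Mat\'ern fields, are built from differential operators. Bolin, Simas and Wallin conjectured that every sufficiently regular Gaussian Markov field of order $p$ on a compact metric graph arises in this way, and asked for a characterization of all Gaussian Markov fields. We prove the conjecture and describe the fields that lie beyond it. First, for fields of arbitrary, possibly infinite, order, we show that the precision is the square of a local operator plus finitely many point interactions. This holds on every tree, and on every graph if separated regions are not perfectly correlated. Then, with no smoothness assumption, we parametrize all nondegenerate fields of finite type: they are exactly the observable linear state space models on the edges, coupled at each vertex by a subspace and a quadratic form. Further, we show that on each edge the bridge of any field of order $p$, degenerate or not, solves a generalized differential equation of order $p$ driven by a single white noise. The precision of a field of order $p$ is an elliptic operator of order $2p$ with smooth coefficients and local vertex conditions if and only if the covariance is smooth up to the diagonal and has a nonvanishing jump there. Finally, we obtain a conditional representation in terms of independent edge processes, and show that on a cycle conditioning alone does not produce all Markov fields.
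\end{abstract}

\section{Introduction}

Much of the use of Gaussian fields in spatial statistics rests on one implication: a field whose precision operator is a differential operator is Markov, and so leads to sparse computations \cite{LRL}. The Markov property in question goes back to McKean \cite{McKean}, and its general theory was developed by Pitt \cite{Pitt71}, K\"unsch \cite{Kunsch} and Rozanov \cite{Rozanov}. The converse question is whether anything is lost by working only with differential operators. For stationary processes it can be answered through the spectral density \cite{LM}, but networks have no translations, and this tool is not available on them.

This work answers the converse question for Gaussian random fields (GRFs) on a compact metric graph $\Gamma$. Such a graph is obtained by gluing finitely many intervals, the edges $e\in\cE$, of lengths $\ell_e<\infty$, at a finite set $\cV$ of vertices. We take $\Gamma$ to be connected and give it the shortest path metric. Loops and multiple edges are allowed.

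Let us first review the available models. Isotropic fields on graphs were constructed in \cite{AMR}, but isotropy and the Markov property are in general incompatible \cite{BSW,BSWlink}. The generalized Whittle--Mat\'ern fields \cite{BSW24,BKKS} have precision $(\kappa^2-\nabla(a\nabla))^\alpha$ with Kirchhoff vertex conditions, and Bolin, Simas and Wallin \cite{BSW} proved that they are Markov of order $\alpha$ when $\alpha\in\mathbb{N}$. Other Markov models are the Gaussian free field on the cable system \cite{Lupu} and the directed fields of \cite{BSSW}. In each of these Markov models the operator is chosen first and the Markov property is deduced from it.

To state the problem, we recall the definitions in \cite{BSW}. For $S\subset\Gamma$, let $S_\varepsilon$ be its open $\varepsilon$-neighborhood, and put $\cF^u_+(S)=\bigcap_{\varepsilon>0}\sigma(u(s):s\in S_\varepsilon)$. A $\sigma$-algebra \emph{splits} two others if they are conditionally independent given it.

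\begin{Definition}\label{def:markov}
A GRF $u$ is a \emph{Gaussian Markov random field} (GMRF) if $\cF^u_+(\partial S)$ splits $\cF^u_+(\overline S)$ and $\cF^u_+(\Gamma\setminus S)$ whenever $S$ is open. It is \emph{Markov of order $p$} if it is $p-1$ times continuously differentiable on each closed edge, in the weak topology of $L_2(\Omega)$, and the same splitting is achieved by the values of $u,u',\dots,u^{(p-1)}$ on $\partial S$. At a vertex, these values are taken along all incident edges.
\end{Definition}

The characterization of all GMRFs on $\Gamma$ is posed as an open problem in \cite[Section~8]{BSW}, together with the following prediction.

\begin{Conjecture}[Bolin, Simas and Wallin]
Under mild regularity conditions, the precision of a GMRF of order $p$ is a local self-adjoint operator with compact resolvent. It equals $\sum_{i=0}^{2p}\kappa_{i,e}\,d^i/dt^i$ on each edge $e$, and is specified at the vertices by an operator of finite rank.
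\end{Conjecture}

The closest earlier results concern intervals and Euclidean domains. Pitt \cite{Pitt71} obtained a differential form from Peetre's theorem when the Cameron--Martin space contains the test functions. Martingale representations of one-sided multiple Markov processes were studied by Hida \cite{Hida}, Mandrekar \cite{Man74} and Pitt \cite{Pitt75}. Two-sided Markov processes were related to boundary value problems, under regularity assumptions, in \cite{Russek,KFL}. When the differential expression is given in advance, its self-adjoint boundary conditions are described by a subspace and a quadratic form; see \cite{Kuchment} for graphs and \cite{Raket} for Gaussian spline processes.

The difficulty is that the Markov property supplies neither a differential expression nor test functions. The Cameron--Martin space of a GMRF of order $p$ may contain no test function at all (Example~\ref{ex:singular}). The field may also be singular at the vertices, and on a graph with cycles its Cameron--Martin space need not be defined by local conditions (Example~\ref{ex:hexagon}). We therefore construct the operator from the filtration of the field, by a method that comes from Hida's theory of canonical representations \cite{Hida}.

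In the first part of the work, Section~\ref{sec:general}, we consider GMRFs of arbitrary order. Theorem~\ref{thm:general} shows that the precision has the form $D^*D$, for a local operator $D$, plus finitely many point interactions. No assumption is needed on trees. On other graphs we assume that separated regions are not perfectly correlated.

The second part, Sections~\ref{sec:finite} and~\ref{sec:proofs}, treats fields with finite-dimensional germs. Theorem~\ref{thm:classification} lists the nondegenerate ones through an explicit construction. Theorem~\ref{thm:equation} shows, with no additional assumption, that every GMRF of order $p$ is governed on each edge by a generalized differential operator of order $p$. Theorem~\ref{thm:orderp} classifies the nondegenerate fields of order $p$. Theorem~\ref{thm:conjecture} then proves the conjecture, under a condition on the covariance that is also necessary for a smooth elliptic precision.

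In the final part, Section~\ref{sec:conditional}, we extend the conditional representation in \cite{BSW} to all the fields of Theorem~\ref{thm:classification}. Section~\ref{sec:discussion} discusses what remains open, and auxiliary results are proved in Appendix~\ref{app}.

\section{Notation and preliminaries}\label{sec:prelim}

We identify an edge with the open interval $e=(0,\ell_e)$ and write $\Go=\Gamma\setminus\cV$. A GRF is a centered Gaussian family $\{u(t):t\in\Go\}$ that spans a separable subspace of $L_2(\Omega)$, and $\rho$ denotes its covariance function. Leaving out the vertices allows different limits along different edges. For a field that is weakly continuous on the closed edges, it does not change any $\cF^u_+(S)$. The words ``near $F$'' mean ``on a neighborhood of $F$ in $\Gamma$'', supports are closed in $\Gamma$, and $\widetilde H^k(\Gamma)=\bigoplus_eH^k(e)$ is the edgewise Sobolev space.

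Let $H(S)$ be the closed span of $\{u(t):t\in S\cap\Go\}$, and let $H_+(S)=\bigcap_\varepsilon H(S_\varepsilon)$. Up to null sets, $H_+(S)$ generates $\cF_+^u(S)$ \cite[Lemma~3.3]{Man76}. For closed Gaussian spaces $C\subset A\cap B$, the $\sigma$-algebra $\sigma(C)$ splits $\sigma(A)$ and $\sigma(B)$ exactly when $A\ominus C\perp B\ominus C$, and then $C=A\cap B$.

We identify $z\in H(\Gamma)$ with the function $t\mapsto\E(zu(t))$. This turns $H(\Gamma)$ into the Cameron--Martin space $\cH$, with inner product $\ip\cdot\cdot$, and $h(t)=\ip h{u(t)}$ for $h\in\cH$. For an open set $U$, let $\cH_c(U)=\{h\in\cH:\supp h\subset U\}$, and let $\cH_0(U)$ be its closure. Since $H(S)^\perp$ consists of the functions that vanish on $S$,
\begin{equation}\label{eq:perp}
H_+(F)^\perp=\cH_0(\Gamma\setminus F)\qquad\text{for closed }F.
\end{equation}

The space $\cH$ is \emph{local} if elements with disjoint supports are orthogonal, and if $h_1,h_2\in\cH$ whenever $h_1+h_2\in\cH$ and $\supp h_1\cap\supp h_2=\emptyset$. The following criterion is due to K\"unsch \cite[Theorem~5.1]{Kunsch}; see also \cite[Theorem~1]{BSW}. As we do not assume continuity, a proof is included in Appendix~\ref{app}.

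\begin{Lemma}\label{lem:local}
A GRF is a GMRF if and only if $\cH$ is local. In that case, for disjoint open sets $U_1,U_2$,
\begin{equation}\label{eq:additive}
\cH_0(U_1\cup U_2)=\cH_0(U_1)\oplus\cH_0(U_2),
\end{equation}
where the sum is orthogonal and the components of $h$ are $1_{U_1}h$ and $1_{U_2}h$.
\end{Lemma}

The differentiability in Definition~\ref{def:markov} means that each $h\in\cH$ is $C^{p-1}$ on each closed edge. We call $Jh=(h,h',\dots,h^{(p-1)})^\top$ the \emph{jet} of $h$, so that $Jh(t)=\ip h{Ju(t)}$, and we let $J_vh$ collect the jets at all edge ends at the vertex $v$. The jets of $u$ at a point $x$ belong to $H_+(\{x\})$. Hence such a field is Markov of order $p$ if and only if it is a GMRF and $H_+(\partial S)$ is the closed span of the jets on $\partial S$ for every open $S$. This applies to every finite set, since a finite set is the boundary of its complement.

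\section{Fields of arbitrary order}\label{sec:general}

We say that $u$ has the \emph{cut-off property} if the maximal correlation between $H(A)$ and $H(B)$ is less than one whenever $A$ and $B$ are at positive distance. In that case there is a bounded projection of $H(\Gamma)$ that fixes $H(A)$ and annihilates $H(B)$. Given a closed set $F$ inside an open set $U$, take $A=F_\varepsilon$ and $B=(\Gamma\setminus U)_\varepsilon$. The adjoint of the projection is then a bounded operator $\chi:\cH\to\cH_c(U)$ with $\chi h=h$ near $F$. We call $\chi$ a \emph{cut-off} for $F$ in $U$.

Let $\mu$ be a measure on $\Gamma$. An operator $D$ from $\cH$ to $L_2(\mu;\ell_2)$ is \emph{local} if $Dh=0$ $\mu$-a.e.\ on every open set where $h$ vanishes. A \emph{point interaction} at $x\in\Gamma$ is a bounded symmetric form $q_x$ on $\cH$ such that $q_x(h,\cdot)=0$ whenever $h$ vanishes near $x$.

\begin{Theorem}\label{thm:general}
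Let $u$ be a GRF on $\Gamma$. Suppose that $\Gamma$ is a tree or that $u$ has the cut-off property. Then $u$ is a GMRF if and only if both of the following hold.
\begin{enumerate}
\item A function that coincides near each point of $\Gamma$ with some element of $\cH$ belongs to $\cH$.
\item There are a finite measure $\mu$, a bounded local operator $D:\cH\to L_2(\mu;\ell_2)$, and point interactions at the points of a finite set $\cP$, such that
\begin{equation}\label{eq:factor}
\ip hk=\int_\Gamma Dh\cdot Dk\,d\mu+\sum_{x\in\cP}q_x(h,k),\qquad h,k\in\cH.
\end{equation}
\end{enumerate}
On a tree one can take $\cP=\emptyset$.
\end{Theorem}

If $\cP=\emptyset$, the variables $\mathcal W(f)=D^*f$, for $f$ in the range of $D$, form a white noise, and $\mathcal W(f)\in H(U)$ when $f$ vanishes outside the open set $U$. In this sense every GMRF on a tree solves a local equation $Du=\mathcal W$.

The \emph{star} of a vertex is the union of the vertex and the open edges incident to it.

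\begin{Lemma}\label{lem:tree}
Let $u$ be a GMRF. Let $T$ be the star of a vertex without loops, or let $T=\Gamma$ if $\Gamma$ is a tree. Then there are a finite measure $\mu$ on $T$ and an isometry $D:\cH_0(T)\to L_2(\mu;\ell_2)$ that is local on $\cH_c(T)$.
\end{Lemma}

\begin{proof}
Choose a root vertex $o$, the center in the case of a star, and orient the edges away from it. For an edge $e\subset T$ and $0\le t\le\ell_e$, let $T_{e,t}$ be the open set of points of $T$ that are reached from $o$ through $e$ and lie strictly beyond the point $t$. The projections $P_{e,t}$ onto $\cH_0(T_{e,t})$ decrease in $t$, and they are right continuous by the definition of $\cH_0$. They therefore define a projection-valued measure on $(0,\ell_e]$ with $\Pi((s,t])=P_{e,s}-P_{e,t}$. In a star there is no mass at $\ell_e$, because $\bigcap_{t<\ell_e}\cH_0(T_{e,t})=\{0\}$.

Let $\Pi(\{o\})$ be the projection onto $\cH_0(T)\ominus\cH_0(T\setminus\{o\})$. The set $T\setminus\{o\}$ and each $T_{e,\ell_e}$ are disjoint unions of sets $T_{e',0}$. By \eqref{eq:additive}, the pieces of $\Pi$ are thus orthogonal and add up to the identity of $\cH_0(T)$. The spectral theorem gives $\mu$ and an isometry $D$ with $D\,\Pi(A)=1_AD$ for all Borel sets $A$.

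If $h\in\cH_c(T)$ vanishes near the point $t$ of $e$, then $P_{e,t}h=1_{T_{e,t}}h$ by locality. Hence $\Pi((s,t])h=0$ if $h$ vanishes near $[s,t]$. Also, $\Pi(\{o\})h=0$ if $h$ vanishes near $o$. An open set on which $h$ vanishes is a countable union of such pieces, so $Dh=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Properties i and ii imply that $\cH$ is local. Conversely, let $u$ be a GMRF.

Let $k$ be a function as in i. Choose a finite set $Z\subset\Go$ such that, for each component $C$ of $\Gamma\setminus Z$, the function $k$ coincides near $\overline C$ with some $h_C\in\cH$. On a tree, two elements of $\cH$ that agree near a point of $Z$ can be pasted there, by locality applied to their difference. Finitely many such steps give $k\in\cH$. Under the cut-off property, we subtract from $k$ a cut-off of an $h_C$ at each point of $Z$, and may then assume that $k$ vanishes near $Z$. Locality gives $1_Ch_C\in\cH$, and $k=\sum_C1_Ch_C$.

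On a tree, ii is Lemma~\ref{lem:tree}. In general, subdivide the loops and let $\cP$ be the set of midpoints of the edges. Let $B_v$ be the component of $\Gamma\setminus\cP$ that contains the vertex $v$. Let $\chi_v$ be a cut-off for $\overline{B_v}$ in the star of $v$, and let $(\mu_v,D_v)$ be given by Lemma~\ref{lem:tree} for that star. Define $\mu=\mu_v$ and $Dh=D_v\chi_vh$ on $B_v$, and put $\mu(\cP)=0$. Then $D$ is bounded and local. Hence
\[
q(h,k)=\ip hk-\int Dh\cdot Dk\,d\mu
\]
is a bounded symmetric form that vanishes when $h$ and $k$ have disjoint supports. For $k\in\cH_c(B_v)$,
\[
\ip hk=\ip{\chi_vh}k=\int_{B_v}D_v\chi_vh\cdot D_vk\,d\mu_v=\int Dh\cdot Dk\,d\mu .
\]
By locality, $q(h,k)=0$ whenever $k$ vanishes near $\cP$. Choose cut-offs $\chi_x$ for the points $x\in\cP$ in disjoint neighborhoods. Since $h-\sum_x\chi_xh$ vanishes near $\cP$, we obtain $q(h,k)=\sum_xq(\chi_xh,\chi_xk)$, and each term is a point interaction.
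\end{proof}

On a graph with cycles, some assumption is necessary.

\begin{Example}\label{ex:hexagon}
Let $\Gamma$ be a cycle with consecutive edges $e_1,\dots,e_6$. Let $\xi_1,\xi_2,\xi_3$ be jointly Gaussian variables whose only linear relation is $\xi_1+\xi_2+\xi_3=0$. Let $u$ be the continuous field that equals $\xi_i$ on $e_{2i-1}$ and is affine on the other edges.

The values of $u$ and $u'$ on a nonempty boundary $\partial S$ span $H(\Gamma)$, unless $\partial S$ lies in a single open edge $e_{2i-1}$. In that case $\overline S$ or $\Gamma\setminus S$ lies in the same edge, and its space $H_+$ is spanned by $\xi_i$. Thus $u$ is Markov of order $2$. However, the constant function $1$ coincides near each point with an element of $\cH$, and $1\notin\cH$. No family of edge and vertex conditions describes this field.
\end{Example}

\section{Fields of finite order}\label{sec:finite}

This section makes the operator in Theorem~\ref{thm:general} explicit for fields with finite-dimensional germs. Section~\ref{sec:defs} introduces the models and Section~\ref{sec:class} states the classification. Section~\ref{sec:orderp} treats the fields of order $p$, and Section~\ref{sec:precision} settles the conjecture. All proofs are given in Section~\ref{sec:proofs}.

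\subsection{Definitions and preliminaries}\label{sec:defs}

For $t\in\Go$, write $H_t=H_+(\{t\})$.

\begin{Definition}\label{def:type}
A GMRF is of \emph{finite type} if each $H_t$ is finite-dimensional and contained in $H((t-\varepsilon,t))\cap H((t,t+\varepsilon))$ for all small $\varepsilon$, and if $H_+(\cP)=\sum_{t\in\cP}H_t$ for every finite $\cP\subset\Go$. It is \emph{nondegenerate} if for each edge there is $n_e\ge1$ with $\dim H_+(\cP)=n_e|\cP|$ for all finite $\cP\subset e$.
\end{Definition}

The one-sided condition is the regularity of \cite{Pitt71}. It is imposed only inside the edges, since it fails at the vertices already for Whittle--Mat\'ern fields \cite{BSW}. Every GMRF of order $p$ is of finite type, by Section~\ref{sec:prelim}. For such a field we shall see that nondegeneracy means that the jets at distinct points of an edge are linearly independent. For $p=1$ this says that $\rho$ is strictly positive definite on each open edge.

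Let $V$ be a continuous function from $[0,\ell]$ to the symmetric $n\times n$ matrices, such that $V(0)=0$ and $V(t)-V(s)$ is positive definite for $s<t$. Let $L_2(V)$ be the Hilbert space of $\R^n$-valued functions with $\int f^\top dV f<\infty$. We write $\cM(V)$ for the space of paths
\[
m(t)=c+\int_0^tdV\,f,\qquad c\in\R^n,\ f\in L_2(V).
\]
The \emph{energy} of $m$ is $\cI(m)=\int f^\top dVf$, and $\cI(\cdot,\cdot)$ is the corresponding bilinear form.

\begin{Definition}\label{def:edge}
An \emph{edge model} on $e=(0,\ell)$ is a pair $(\varphi,V)$, with $V$ as above and $\varphi:e\to\R^n$ any function, that is \emph{observable}: if $m\in\cM(V)$ and $\varphi^\top m=0$ on an open interval, then $m=0$ on that interval.
\end{Definition}

For a family $m=(m_e)$ of paths, $\gamma_vm$ denotes the vector of their values at the edge ends at $v$.

\begin{Definition}\label{def:system}
A \emph{local system} consists of an edge model $(\varphi_e,V_e)$ on each edge and, at each vertex $v$, a subspace $Y_v$ of the space of vectors $\gamma_vm$ and a quadratic form $q_v$ on $Y_v$. We require that
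\[
\Lambda(y)=\sum_{e\in\cE}(y_{e,\ell_e}-y_{e,0})^\top V_e(\ell_e)^{-1}(y_{e,\ell_e}-y_{e,0})+\sum_{v\in\cV}q_v(y_v)
\]
is positive definite on $Y=\bigoplus_vY_v$.
\end{Definition}

Let $U$ be a centered Gaussian vector in $Y$ with precision form $\Lambda$. Let $\beta_e$ be Gaussian processes with covariances $V_e(s\wedge t)-V_e(s)V_e(\ell_e)^{-1}V_e(t)$, independent of each other and of $U$. The \emph{field of the system} is
\begin{equation}\label{eq:field}
u(t)=\varphi_e(t)^\top\bigl\{\beta_e(t)+U_{e,0}+V_e(t)V_e(\ell_e)^{-1}(U_{e,\ell_e}-U_{e,0})\bigr\},\qquad t\in e.
\end{equation}
For Whittle--Mat\'ern fields, representations of this kind were obtained in \cite{BSW,BSWbridge}.

The Cameron--Martin space of $\beta_e$ consists of the paths in $\cM(V_e)$ that vanish at both ends, with the energy as squared norm. These paths are $\cI$-orthogonal to the paths $c+V_ed$. Since $m\mapsto\varphi^\top m$ is injective by observability, the Cameron--Martin space of \eqref{eq:field} is
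\begin{equation}\label{eq:CM}
\cH=\{\varphi^\top m:\ m_e\in\cM(V_e),\ \gamma_vm\in Y_v\},\qquad
\|\varphi^\top m\|^2=\sum_e\cI(m_e)+\sum_vq_v(\gamma_vm).
\end{equation}

\subsection{Classification of the fields of finite type}\label{sec:class}

\begin{Theorem}\label{thm:classification}
A GRF on $\Gamma$ is a nondegenerate GMRF of finite type if and only if it has the law of the field of a local system.
\end{Theorem}

Nothing is assumed about the behavior of $u$ at the vertices, and $u$ need not be continuous on the edges. Several noises can act on the same edge, as in the following example, of the kind studied by Hitsuda \cite{Hitsuda}.

\begin{Example}\label{ex:hitsuda}
Let $g$ be continuous and nowhere differentiable, and let $\varphi=(1,g)^\top$ and $V(t)=tI$. If $m_1+gm_2=0$ near $t$ and $m_2(t)\ne0$, then $g$ is absolutely continuous near $t$, which is impossible. Thus $(\varphi,V)$ is an edge model. It gives scalar GMRFs driven by two independent Brownian motions.
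\end{Example}

\subsection{Fields of order $p$}\label{sec:orderp}

We now show that for fields of order $p$ there is only one noise, and that it enters through a differential operator.

\begin{Definition}\label{def:pair}
A \emph{differential pair of order $p$} on an open set $R\subset e$ consists of an atomless Radon measure $\mu$ on $R$ and a function $\varphi\in C^{p-1}(R;\R^p)$ whose Wronskian matrix $\Phi$, with rows $\varphi^\top,\dots,(\varphi^{(p-1)})^\top$, is everywhere invertible. Let $w$ be the last column of $\Phi^{-1}$. For $h\in C^{p-1}(R)$, we write $D_{\varphi,\mu}h=f$ if
\[
d(\Phi^{-1}Jh)=w\,f\,d\mu\qquad\text{on }R.
\]
\end{Definition}

Note that $w$ spans the orthogonal complement of $\varphi,\dots,\varphi^{(p-2)}$, and that $w^\top\varphi^{(p-1)}=1$. If $\varphi$ is $C^p$, its components span the kernel of a monic differential operator $A$ of order $p$, and variation of constants gives $(\Phi^{-1}Jh)'=w\,Ah$. If also $d\mu=\sigma^2dt$ with $\sigma>0$, then
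\begin{equation}\label{eq:smoothD}
D_{\varphi,\mu}h=\sigma^{-2}Ah,\qquad \int(D_{\varphi,\mu}h)^2d\mu=\int\sigma^{-2}(Ah)^2dt .
\end{equation}
This is the energy of the equation $Au=\sigma\mathcal W$. A differential pair is thus such an equation with rough coefficients.

By \eqref{eq:perp}, $\cH_0(e)$ is the Cameron--Martin space of the bridge $u-\E(u\mid\cF^u_+(\Gamma\setminus e))$. The next result describes it with no regularity or nondegeneracy assumption.

\begin{Theorem}\label{thm:equation}
Let $u$ be any GMRF of order $p$, and let $e$ be an edge. There are an open set $R\subset e$ and a differential pair $(\varphi,\mu)$ of order $p$ on $R$ such that $D_{\varphi,\mu}$ is a unitary operator from $\cH_0(e)$ onto $L_2(R,\mu)$.
\end{Theorem}

The set $R$ consists of the points where the jet of the bridge has a nonsingular covariance matrix. The theorem says in particular that no noise enters through $e\setminus R$, even if this is a Cantor set.

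Suppose that $(\varphi,\mu)$ is a differential pair on all of $e$, that $\mu$ has full support, and that $\int|w|^2d\mu<\infty$. Then $\varphi$ and $V(t)=\int_0^tww^\top d\mu$ form an edge model, by Lemma~\ref{lem:wronskian}. We call it an \emph{edge model of order $p$}.

\begin{Theorem}\label{thm:orderp}
A GRF on $\Gamma$ is a nondegenerate GMRF of order $p$ if and only if it has the law of the field of a local system whose edge models have order $p$ and which satisfies the following endpoint conditions.
\begin{enumerate}
\item At each end $t_*\in\{0,\ell_e\}$, the matrix $\Phi_e(t)(V_e(t)-V_e(t_*))\Phi_e(t)^\top$ stays bounded as $t\to t_*$.
\item For $v\in\cV$ and $y\in Y_v$, the vector $\Phi_e(t)y_{e,t_*}$ converges as $t\to t_*$ at each edge end at $v$. These limits are all zero only if $y=0$.
\end{enumerate}
\end{Theorem}

Both conditions hold if each $\Phi_e$ extends continuously and invertibly to the closed edge.

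\begin{Example}\label{ex:singular}
On $\Gamma=[0,1]$, let $\varphi=(1,t,\dots,t^{p-1})^\top$, and let $\mu$ be finite, atomless, singular and of full support. Take $Y_0=Y_1=\R^p$, $q_0(y)=|y|^2$ and $q_1=0$. This gives a nondegenerate GMRF of order $p$ in which every $h\in\cH$ satisfies $dh^{(p-1)}=f\,d\mu$ for some $f$. Hence $\cH\cap H^p(0,1)$ consists of polynomials, and the domain of the precision operator contains no nonzero test function.
\end{Example}

\subsection{Precision operators}\label{sec:precision}

Examples~\ref{ex:hexagon} and~\ref{ex:singular} show that the conjecture needs a regularity condition. The following theorem identifies it. Here ``smooth'' means $C^\infty$ up to the boundary.

\begin{Theorem}\label{thm:conjecture}
Let $p\in\mathbb N$, and let $u$ be a GRF that is continuous in $L_2(\Omega)$ on each edge. The following statements are equivalent.
\begin{enumerate}
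\item The field $u$ is Markov of order $p$. On each edge, $\rho$ is smooth on the triangle $\{0\le s\le t\le\ell_e\}$, and
\[
\sigma_e^2(t):=\lim_{\delta\to0}|\delta|^{-1}\Var\bigl(u^{(p-1)}(t+\delta)-u^{(p-1)}(t)\bigr)>0,\qquad 0\le t\le\ell_e .
\]
\item There are smooth functions $\sigma_e>0$, monic differential operators $A_e$ of order $p$ with smooth coefficients, subspaces $Y_v$, and quadratic forms $q_v$ on $Y_v$, such that
\[
\cH=\{h\in\widetilde H^p(\Gamma):J_vh\in Y_v\text{ for all }v\},\qquad
\|h\|^2=\sum_e\int_e\sigma_e^{-2}(A_eh)^2dt+\sum_vq_v(J_vh).
\]
\item The covariance operator of $u$ is $Q^{-1}$, where $Q$ is a positive self-adjoint operator in $L_2(\Gamma)$ with compact resolvent. On each edge $Q=\sum_{i=0}^{2p}\kappa_{i,e}\,d^i/dt^i$, with smooth real coefficients and $\kappa_{2p,e}\ne0$ on $[0,\ell_e]$. The domain of $Q$ is the subspace of $\widetilde H^{2p}(\Gamma)$ defined by finitely many linear conditions, each of which involves the derivatives of order less than $2p$ at a single vertex.
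\end{enumerate}
\end{Theorem}

The implication from i to iii is the conjecture. Its proof also shows how to compute $Q$ on an edge from the jumps of the derivatives of $\rho$ across the diagonal; see Remark~\ref{rem:explicit}.

\section{Proofs of the main results in Section~\ref{sec:finite}}\label{sec:proofs}

We begin with the filtration of the bridge on an edge $e=(0,\ell)$. Put $K=\cH_0(e)$, $K_t^-=\cH_0((0,t))$ and $K_t^+=\cH_0((t,\ell))$. Let $K_t$ be the orthogonal projection of $H_t$ on $K$, and let $\pi_t$ be the projection of $K$ onto $K\ominus K_t^+$. Bases are written as column vectors.

\begin{Lemma}\label{lem:filtration}
Let $u$ be a GMRF of finite type.
\begin{enumerate}
\item We have $K=K_t^-\oplus K_t\oplus K_t^+$, and $\pi_tK$ is the closed span of the spaces $K_s$, $s\le t$.
\item We have $\pi_sK_t\subset K_s$ for $s\le t$. The family $(\pi_t)$ increases strongly continuously from $0$ to the identity, and so defines an atomless spectral measure $\Pi$ on $e$.
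\item Fix $t$. For $s$ close to $t$, the map $\pi_s:K_t\to K_s$ is injective if $s<t$, and the map $\pi_t:K_s\to K_t$ is surjective if $s>t$.
\item If $\dim K_t$ is constant on an open interval $O$, there are bases $M(t)$ of $K_t$ with $\pi_sM(t)=M(s)$ for $s\le t$ in $O$. The process $M$ has orthogonal increments, $C(t)=\Cov M(t)$ is continuous, and $\Pi(O)K=\{\int_Of^\top dM:f\in L_2(C)\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The space $K\ominus K_t=K\cap H_t^\perp$ contains $K_t^-\oplus K_t^+$. It has finite codimension in $K$, so its intersection with $\cH_c(e)$ is dense in it. Let $h$ belong to this intersection, and choose $0<a<t<b<\ell$ with $\supp h\subset(a,b)$. Then $h\perp H_a+H_t+H_b=H_+(\{a,t,b\})$, and \eqref{eq:perp} and \eqref{eq:additive} give $h\in K_t^-\oplus K_t^+$. This proves the decomposition. If $h\in K$ is orthogonal to all $K_s$ with $s\le t$, then $h$ vanishes on $(0,t]$, and the decomposition gives $h\in K_t^+$. The converse is clear, and i follows.

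For $s\le t$ we have $K_t\perp K_s^-$. Thus $\pi_s$ acts on $K_t$ as the orthogonal projection onto $K_s$. Right continuity and the limit at $0$ follow from the definition of $\cH_0$. By Definition~\ref{def:type}, $K_t$ lies in the closed span of the $K_s$ with $s<t$, so i gives left continuity. The spaces $K_s$ span $K$, which gives the limit at $\ell$.

Since $\pi_s\to\pi_t$ strongly as $s\uparrow t$ and $K_t$ is finite-dimensional, the first claim in iii holds. Reversing the edge shows that the orthogonal projection $K_t\to K_s$ is injective for $s>t$ close to $t$. Its adjoint is $\pi_t:K_s\to K_t$, which is therefore surjective.

If the dimension is constant on $O$, the maps in iii are bijective. By compactness and the identity $\pi_r\pi_s=\pi_r$ for $r\le s$, the map $\pi_s:K_t\to K_s$ is bijective for all $s\le t$ in $O$. Transporting one basis by these maps and their inverses defines $M$. Continuity follows from ii. By i, the increments of $M$ on $[a,b]\subset O$ span $(\pi_b-\pi_a)K$, which proves the last claim.
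\end{proof}

For nondegenerate fields, the following lemma replaces multiplication by test functions.

\begin{Lemma}\label{lem:cut}
Let $u$ be a nondegenerate GMRF of finite type, let $h\in\cH$, and let $U$ be open.
\begin{enumerate}
\item For $t\in U\cap\Go$ there is $g\in\cH_c(U)$ with $h-g\perp H_t$.
\item For a closed set $F\subset U$ there is $g\in\cH_c(U)$ with $g=h$ near $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $a<t<b$ on the edge of $t$, with $[a,b]\subset U$. The sum $H_a+H_t+H_b$ is direct, so there is $k\in\cH$ with $k\perp H_+(\{a,b\})$ and $h-k\perp H_t$. By \eqref{eq:perp} and \eqref{eq:additive}, we may take $g=1_{(a,b)}k$.

For ii, choose an open set $S\supset F$ with $\overline S\subset U$ and with $\partial S$ a finite subset of $\Go$. By i, we can change $h$ in small disjoint neighborhoods of the points of $\partial S$ to obtain $k\perp H_+(\partial S)$. Then $g=1_Sk$ has the required properties.
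\end{proof}

The matrix $C$ in Lemma~\ref{lem:filtration} may blow up at the end of the edge. The next proof removes this singularity by a change of basis. The step is analogous to the regularization of singular Sturm--Liouville problems by Niessen and Zettl \cite{NZ}.

\begin{Proposition}\label{prp:edge}
Let $u$ be a nondegenerate GMRF of finite type. On each edge $e$ there are an edge model $(\varphi,V)$ and bases $X(t)$ of $H_t$ with $u(t)=\varphi(t)^\top X(t)$, such that the paths $m_h(t)=\ip h{X(t)}$ have the following properties.
\begin{enumerate}
\item $m_h\in\cM(V)$ for all $h\in\cH$.
\item The map $h\mapsto m_h$ takes $\cH_0(e)$ onto the paths in $\cM(V)$ that vanish at both ends.
\item $\ip hk=\cI(m_h,m_k)$ for all $h\in\cH$ and $k\in\cH_0(e)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:cut}.i, the projection on $K$ is injective on $H_s+H_t$ for all $s,t\in e$. Hence Lemma~\ref{lem:filtration}.iv applies with $O=e$, the increments of $C$ are positive definite, and $C(0+)=0$. Each $h\in K$ is of the form $\int f^\top dM$, and then
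\[
x_h(t):=\ip h{M(t)}=\int_0^tdC\,f,\qquad\|h\|^2=\int f^\top dCf .
\]
If $h$ vanishes near $t$ then $x_h(t)=0$, and if $x_h(t)=0$ then $h(t)=0$. Thus $\cH_c(e)$ corresponds exactly to the compactly supported paths $x$ of this form.

Put $G=I+C$ and $V=I-G^{-1}$. Then $V$ has positive definite increments and is bounded by $I$, so it extends continuously to $[0,\ell]$, with $V(0)=0$ and $dV=G^{-1}\,dC\,G^{-1}$. For $m=G^{-1}x$, the relation $dx=dC\,f$ is equivalent to $dm=dV\,\widetilde f$ with $\widetilde f=G(f-m)$. Moreover,
\[
\widetilde f^\top dV\widetilde f=(f-m)^\top dC\,(f-m)=f^\top dCf-d(x^\top G^{-1}x).
\]
The last term integrates to zero for compactly supported paths. Let $X(t)$ be the basis of $H_t$ whose projection on $K$ is $G(t)^{-1}M(t)$, and define $\varphi$ by $u(t)=\varphi(t)^\top X(t)$. We have shown that $h\mapsto m_h$ is an isometry of $\cH_c(e)$ onto the compactly supported paths in $\cM(V)$. Taking closures and using Lemma~\ref{lem:paths}.ii gives ii, and also iii for $h\in K$.

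By Lemma~\ref{lem:paths}.i, any $m\in\cM(V)$ agrees on a given compact subinterval of $e$ with some $m_h$. As $m_h=0$ on every open interval where $h=\varphi^\top m_h$ vanishes, $(\varphi,V)$ is observable.

It remains to consider $h\perp K$. Given $[a,b]\subset e$, Lemma~\ref{lem:cut}.ii provides $g\in\cH_c(e)$ equal to $h$ near $[a,b]$. For $k\in\cH_c((a,b))$, locality gives $\cI(m_g,m_k)=\ip gk=\ip hk=0$. By Lemma~\ref{lem:paths}.iii, $m_h=m_g=c+Vd$ on $(a,b)$. The vectors $c$ and $d$ are determined by the values at two points, so the same formula holds on all of $e$. Therefore $m_h\in\cM(V)$, and $\cI(m_h,m_k)=d^\top(m_k(\ell)-m_k(0))=0$ for $k\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $u$ be a nondegenerate GMRF of finite type. Apply Proposition~\ref{prp:edge} on every edge, and put $Y_v=\{\gamma_vm_h:h\in\cH\}$. By Lemma~\ref{lem:cut}.ii, each vector in $Y_v$ is attained by a function supported in an arbitrarily small neighborhood of $v$. The end values of the paths $m_h$ therefore fill $Y=\bigoplus_vY_v$. Together with Proposition~\ref{prp:edge}.ii, this shows that $\cH$ is the set in \eqref{eq:CM}.

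Consider the symmetric form
\[
q(h,k)=\ip hk-\sum_e\cI(m_h|_e,m_k|_e).
\]
If all end values of $m_k$ vanish, then $k\in\bigoplus_e\cH_0(e)$, and $q(h,k)=0$ by Proposition~\ref{prp:edge}.iii. Hence $q$ is a form on $Y$. It vanishes on pairs with disjoint supports, so it has no cross terms between different vertices, and $q=\sum_vq_v$. Finally, $\Lambda(y)$ is the squared norm of the function whose paths have the form $c+V_ed$ and the end values $y$. It is thus positive for $y\neq0$. We have obtained a local system whose field has the same Cameron--Martin space and norm as $u$, and hence the same law.

Conversely, let $\cH$ be given by \eqref{eq:CM}. By observability, $h=\varphi^\top m$ and $m$ have the same support. It follows that $\cH$ is local, so $u$ is a GMRF. We claim that, for every closed set $F$,
\begin{equation}\label{eq:H0}
\cH_0(\Gamma\setminus F)=\{\varphi^\top m\in\cH:\ m=0\text{ on }F\cap\Go,\ \gamma_vm=0\text{ for }v\in F\cap\cV\}.
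\end{equation}
The right side is closed and contains $\cH_c(\Gamma\setminus F)$. Let $h=\varphi^\top m$ belong to the right side, and let $U_i$ be the components of $\Gamma\setminus F$. Each $1_{U_i}h$ belongs to $\cH$. Only finitely many $U_i$ contain a vertex and the energy is additive, so $h=\sum_i1_{U_i}h$ converges in $\cH$. Each $U_i$ meets each edge in at most two intervals. Applying Lemma~\ref{lem:paths}.ii at those ends of these intervals that lie in $F$, we obtain $1_{U_i}h\in\cH_0(U_i)$. This proves \eqref{eq:H0}.

By \eqref{eq:perp} and \eqref{eq:H0}, for finite $\cP\subset\Go$ the space $H_+(\cP)$ is spanned by the functionals $h\mapsto m(t)$, $t\in\cP$. They are linearly independent by Lemma~\ref{lem:paths}.i. If $h$ vanishes on one side of $t$, then $m(t)=0$ by observability and continuity, which is the one-sided condition in Definition~\ref{def:type}. Hence $u$ is nondegenerate and of finite type.
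\end{proof}

Next we prove Theorem~\ref{thm:equation}, in which the dimension of $K_t$ may vary.

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Let $\eta(t)$ be the projection of $Ju(t)$ on $K$. Its entries span $K_t$, and $Jh(t)=\ip h{\eta(t)}$ for $h\in K$.

Fix $t_0\in e$ and put $r=\dim K_{t_0}$. By Lemma~\ref{lem:filtration}.iii, there are $a<t_0<b$ and a vector $M(b)$ of $r$ elements of $K_b$ such that $M(t)=\pi_tM(b)$ has linearly independent entries for all $t\in[a,b]$. These entries lie in $K_t$, so $\dim K_t$ is lower semicontinuous. In particular, $R=\{t:\dim K_t=p\}$ is open, and
\[
F=\{t\in[a,b]:\dim K_t=r\}
\]
is closed. For $t\in F$ we have $\eta(t)=\Phi(t)M(t)$ for a $p\times r$ matrix $\Phi(t)$ of rank $r$.

Put $C(t)=\Cov M(t)$. Regarded as functions, the vectors $C(a)^{-1}M(a)$ and $M(b)$ are $\R^r$-valued and of class $C^{p-1}$. Call them $\varphi$ and $\psi$. Taking inner products with $\eta(t)$ shows that, on $F$, the rows of $\Phi$ are $\varphi^\top,\dots,(\varphi^{(p-1)})^\top$, and $\psi^{(k)}=C\varphi^{(k)}$ for $k\le p-1$.

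If a continuous function $g$ of bounded variation vanishes on $F$, then $dg=0$ on $F$. Indeed, $g$ is the sum, in the variation norm, of its restrictions to the complementary intervals. We apply this to $g=\psi^{(k)}-C\varphi^{(k)}$ for $k\le p-2$. Since $dg=(\psi^{(k+1)}-C\varphi^{(k+1)})\,dt-dC\,\varphi^{(k)}$, we obtain
\begin{equation}\label{eq:rank}
dC\,\varphi^{(k)}=0\quad\text{on }F,\qquad 0\le k\le p-2 .
\end{equation}

Suppose first that $r<p$. We show that $\Pi(F)=0$. By \eqref{eq:rank}, the restriction of $dC$ to $F$ is carried by the set $F'\subset F$ where $\varphi,\dots,\varphi^{(p-2)}$ fail to span $\R^r$. At each point of $F'$ there is a least index $k\le r-1$ for which $\varphi^{(k)}$ is a linear combination of its predecessors. If $F'$ were uncountable, this index would be constant on a nonempty set $Z\subset F'$ without isolated points. Near a point of $Z$, orthogonal projection gives
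\[
\varphi^{(k)}=\sum_{j<k}c_j\varphi^{(j)}+g,
\]
where $c_j$ and $g$ are of class $C^{p-1-k}$ and $g=0$ on $Z$. All derivatives of $g$ up to order $p-1-k$ then vanish on $Z$. Differentiating shows that, on $Z$, each of $\varphi^{(k)},\dots,\varphi^{(p-1)}$ is a combination of its predecessors. So $\Phi$ has rank at most $k<r$ there, a contradiction. Thus $F'$ is countable and, since $C$ is continuous, $dC=0$ on $F$.

Now let $s\in e$ and $z\in K_s$. The measure $\|\Pi(\cdot)z\|^2$ is carried by $(0,s]$. If $F$ meets $(0,s]$, let $t$ be the last point of the intersection. Then $\pi_tz=c^\top M(t)$ for some $c\in\R^r$, so this measure equals $c^\top dC\,c$ on $[a,t]$. In either case $\Pi(F)z=0$. The spaces $K_s$ span $K$, so $\Pi(F)=0$. Countably many sets $F$ of this kind cover $e\setminus R$, and therefore $\Pi(e\setminus R)=0$.

Finally, let $O$ be a component of $R$, and take $M$ on $O$ from Lemma~\ref{lem:filtration}.iv. The computation leading to \eqref{eq:rank} applies to every $[a,b]\subset O$, with $r=p$ and $F=[a,b]$. Hence $\eta=\Phi M$ on $O$, where $\Phi$ is the invertible Wronskian matrix of a function $\varphi\in C^{p-1}(O;\R^p)$. By \eqref{eq:rank}, the density of $dC$ with respect to its trace has its range in $\R w$. So $dC=ww^\top d\mu$ for an atomless Radon measure $\mu$ on $O$. The formula $dB=|w|^{-2}w^\top dM$ defines a white noise with intensity $\mu$, and $dM=w\,dB$. Thus $\Pi(O)K=\{\int_Of\,dB:f\in L_2(\mu)\}$. If $\Pi(O)h=\int_Of\,dB$, then $\Phi^{-1}Jh=\ip hM$ has the differential $wf\,d\mu$, that is, $D_{\varphi,\mu}h=f$ on $O$. Summing over the components of $R$ completes the proof.
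\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orderp}]
Let $u$ be a nondegenerate GMRF of order $p$. On each edge, $\dim K_t=n_e\ge1$ for all $t$, so $K\neq\{0\}$. The set $R$ in the preceding proof is therefore not empty, which forces $n_e=p$ and $R=e$. Denote the functions obtained there by $\varphi_0$, $\Phi_0$ and $w_0$. In the notation of the proof of Proposition~\ref{prp:edge}, we have $Ju=\Phi_0GX$, and so $\varphi=G\varphi_0$. By \eqref{eq:rank} and the product rule, $\varphi$ is $C^{p-1}$ and $\varphi^{(k)}=G\varphi_0^{(k)}$ for $k\le p-1$. Hence
\[
\Phi=\Phi_0G,\qquad w=G^{-1}w_0,\qquad dV=ww^\top d\mu .
\]
As $V$ is bounded and strictly increasing, $\int|w|^2d\mu<\infty$ and $\mu$ has full support. The local system of $u$ thus has edge models of order $p$.

It remains to show that the field of any such system is Markov of order $p$ exactly when i and ii hold. By Lemma~\ref{lem:wronskian}, each $h=\varphi^\top m\in\cH$ satisfies
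\[
Jh(t)=\Phi(t)m(0)+\Phi(t)\int_0^tdV\,f,\qquad t\in e .
\]
As an operator on $f\in L_2(V)$, the last term has squared norm $\|\Phi(t)V(t)\Phi(t)^\top\|$. By Lemma~\ref{lem:paths}.i, every $f$ occurs on $(0,\ell/2)$ with $m(0)=0$. If all jets converge at $0$, the uniform boundedness principle therefore gives i. Conversely, i implies that the last term tends to zero, since the functions $f$ that vanish near $0$ are dense. The other end is treated in the same way. Hence all $h\in\cH$ are $C^{p-1}$ on the closed edges if and only if i holds and the limits in ii exist. In that case $J_vh$ is the list of these limits for $y=\gamma_vm$.

If the second part of ii holds, then \eqref{eq:perp} and \eqref{eq:H0} show that $H_+(F)$ is spanned by the jets on $F$ for every closed $F$, so $u$ is Markov of order $p$. If it fails at $v$, the jets at $v$ do not span $H_+(\{v\})$.
\end{proof}

We can now prove the conjecture.

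\begin{proof}[Proof of Theorem~\ref{thm:conjecture}]
Assume i, and fix an edge $e=(0,\ell)$. Let $\rho^+$ and $\rho^-$ be the restrictions of $\rho(s,t)$ to $s\le t$ and to $s\ge t$, and define the jumps
\[
b_{ij}(t)=\partial_s^i\partial_t^j\rho^+(t,t)-\partial_s^i\partial_t^j\rho^-(t,t).
\]
They are smooth on $[0,\ell]$ and satisfy $b_{ij}'=b_{i+1,j}+b_{i,j+1}$. For $i,j\le p-1$, the function $\E(u^{(i)}(s)u^{(j)}(t))$ is separately continuous, so $b_{ij}=0$. If all jumps of total order $k-1$ vanish, those of total order $k$ agree up to sign, and for $k\le2p-2$ one of them has $i,j\le p-1$. Taylor's formula and the symmetry of $\rho$ give $\sigma^2=b_{p,p-1}$. By induction,
\begin{equation}\label{eq:jumps}
b_{ij}=0\quad\text{if }i+j\le2p-2,\qquad b_{ij}=\pm\sigma^2\quad\text{if }i+j=2p-1 .
\end{equation}

Suppose that the jets at finitely many points of $e$ satisfy a nontrivial linear relation. Let $u^{(k)}(t_0)$ be the highest derivative that occurs in it at some point $t_0$, with coefficient $c\ne0$. Take the covariance with $u(s)$, differentiate $2p-1-k$ times in $s$, and compute the jump at $s=t_0$. By \eqref{eq:jumps} we get $c\,\sigma^2(t_0)=0$, a contradiction. Hence $u$ is nondegenerate, and Theorem~\ref{thm:orderp} provides an edge model $(\varphi,V)$ of order $p$.

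Let $N=\{\varphi^\top(c+Vd):c,d\in\R^p\}$, a space of dimension $2p$. For $[a,b]\subset e$, the $2p$ entries of $Ju(a)$ and $Ju(b)$ are orthogonal to $\cH_0((a,b))$. By Lemma~\ref{lem:paths}.iii, as functions they agree on $(a,b)$ with elements of $N$. They are linearly independent there, since their jets at $a$ and $b$ form a nonsingular covariance matrix. They are also smooth there, being derivatives of $\rho$ off the diagonal. Therefore $N\subset C^\infty(e)$. Since the jet of $\varphi^\top Vd$ is $\Phi Vd$, both $\varphi$ and $V$ are $C^\infty$ on the open edge.

By \eqref{eq:field}, $\rho(s,t)-\varphi(s)^\top V(s\wedge t)\varphi(t)$ belongs to $N\otimes N$. So the $b_{ij}$ are the derivatives on the diagonal of
\[
\Delta(s,t)=\varphi(s)^\top(V(s)-V(t))\varphi(t).
\]
Using $V'\varphi^{(k)}=0$ for $k\le p-2$, we find $\sigma^2=b_{p,p-1}=(\varphi^{(p-1)})^\top V'\varphi^{(p-1)}$, that is, $d\mu=\sigma^2dt$.

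We next extend the model to the closed edge. By \eqref{eq:jumps}, the matrix $(b_{ij})_{0\le i,j<2p}$ is invertible on $[0,\ell]$. Since $\Delta\in N\otimes N$, on $e$ this matrix has the $2p\times2p$ Wronskian matrix of a basis of $N$ as a factor. That Wronskian is thus nonsingular, and $N$ is the kernel of an operator $L=d^{2p}/dt^{2p}+\sum_{j<2p}a_j\,d^j/dt^j$ on $e$. Applying $L$ to $\partial_s^i\Delta(s,\cdot)$ gives
\begin{equation}\label{eq:coefficients}
b_{i,2p}+\sum_{j<2p}b_{ij}a_j=0,\qquad0\le i<2p .
\end{equation}
Hence the $a_j$ are smooth on $[0,\ell]$. The elements of $N$ are then smooth on $[0,\ell]$, and their jets at an end $t_*$ fill $\R^p$. These jets are $\Phi(t_*)(c+V(t_*)d)$, so $\Phi(t_*)$ is invertible. By \eqref{eq:smoothD}, we now have $\{\varphi^\top m:m\in\cM(V)\}=H^p(e)$, with energy $\int\sigma^{-2}(Ah)^2dt$ and end values $m(t_*)=\Phi(t_*)^{-1}Jh(t_*)$. Thus \eqref{eq:CM} becomes ii.

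Assume ii. By the open mapping theorem, the norm of $\cH$ is equivalent to that of $\widetilde H^p(\Gamma)$. It is therefore a closed, densely defined form in $L_2(\Gamma)$ with compactly embedded domain. The associated operator $Q$ is positive and self-adjoint with compact resolvent, and $Q^{-1}$ is the covariance operator by the reproducing property. Testing against $C_c^\infty(e)$ shows that $Q=A_e^*\sigma_e^{-2}A_e$ on $e$, and that its domain lies in $\widetilde H^{2p}(\Gamma)$. For $h\in\widetilde H^{2p}(\Gamma)\cap\cH$ and $g\in\cH$, integration by parts gives
\[
\ip hg=\sum_e\int_e(A_e^*\sigma_e^{-2}A_eh)\,g\,dt+\sum_vN_vh\cdot J_vg ,
\]
where $N_vh$ is linear in the derivatives of $h$ of order less than $2p$ at $v$. The domain of $Q$ is thus given by the conditions $J_vh\in Y_v$ and $N_vh\perp Y_v$, which proves iii.

Assume iii. A real symmetric operator of order $2p$ can be written as $Qh=\sum_{k=0}^p(-1)^k(c_kh^{(k)})^{(k)}$, and positivity forces $c_p>0$. For $h$ and $g$ in the domain, integration by parts gives
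\[
(Qh,g)_{L_2(\Gamma)}=\sum_{k=0}^p\int_\Gamma c_kh^{(k)}g^{(k)}dt+\sum_v\widetilde N_vh\cdot J_vg ,
\]
with boundary terms $\widetilde N_vh$ of the same kind as before. The domain is preserved under multiplication by smooth functions that are constant near each vertex, so each vertex term is symmetric in $h$ and $g$. It is therefore a symmetric form in $J_vh$ and $J_vg$, defined on the space $Y_v$ of the jets at $v$ of functions in the domain. By the interpolation inequalities and the positivity of $Q$, the form norm is equivalent to the norm of $\widetilde H^p(\Gamma)$. Since the domain contains the test functions on the edges, its closure in this norm is $\cH=\{h\in\widetilde H^p(\Gamma):J_vh\in Y_v\text{ for all }v\}$.

This space is local. The proof of \eqref{eq:H0}, with the trace characterization of $H_0^p$ in place of Lemma~\ref{lem:paths}.ii, shows that $\cH_0(\Gamma\setminus F)$ consists of the functions whose jets vanish on $F$. Hence $u$ is Markov of order $p$. Finally, by variation of constants, the Green's function $\rho$ of $Q$ is smooth on each closed triangle, and its derivative of order $2p-1$ jumps by $\pm1/c_p$. The derivation of \eqref{eq:jumps} did not use the positivity of $\sigma$, so $\sigma^2=1/c_p>0$. This proves i.
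\end{proof}

\begin{Remark}\label{rem:explicit}
The elements of $N$ are orthogonal in energy to the test functions, so they solve $Qh=0$ on $e$. Comparing leading coefficients gives $Q=(-1)^p\sigma^{-2}L$. The precision on an edge is thus obtained from the covariance function by solving the triangular system \eqref{eq:coefficients}.
\end{Remark}

\section{Conditional representation}\label{sec:conditional}

It was shown in \cite[Section~7]{BSW} that the generalized Whittle--Mat\'ern field with $\alpha=1$ arises from independent edge processes by conditioning on continuity. Theorem~\ref{thm:classification} gives the general form of this statement.

\begin{Corollary}\label{cor:conditional}
Let $u$ be a nondegenerate GMRF of finite type, with a local system as in Theorem~\ref{thm:classification}. Let $Z_e$ be independent Gaussian processes with covariances $I+V_e(s\wedge t)$. The law of $u$ is obtained from that of $(\varphi_e^\top Z_e)_{e\in\cE}$ by conditioning on $\gamma_vZ\in Y_v$ for all $v$, and then weighting by a density proportional to
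\[
\prod_{v\in\cV}\exp\Bigl\{-\tfrac12q_v(\gamma_vZ)+\tfrac12\sum_{e\text{ starting at }v}|Z_e(0)|^2\Bigr\}.
\]
\end{Corollary}

\begin{proof}
Given its end values, $Z_e$ is distributed as the expression in braces in \eqref{eq:field} given $U$. The end values have the precision form $|y_{e,0}|^2+(y_{e,\ell_e}-y_{e,0})^\top V_e(\ell_e)^{-1}(y_{e,\ell_e}-y_{e,0})$. Conditioning restricts the sum of these forms to $Y$, and the weights turn it into $\Lambda$.
\end{proof}

The weights in Corollary~\ref{cor:conditional} and the point interactions in Theorem~\ref{thm:general} cannot be removed, even for smooth fields.

\begin{Example}\label{ex:circle}
On the circle of length $2\pi$, let $Q=(d^2/dt^2+1/4)^2-1/32$ with periodic conditions. Its eigenvalues $(n^2-1/4)^2-1/32$ are positive, so by Theorem~\ref{thm:conjecture} it defines a GMRF of order $2$, with
\begin{equation}\label{eq:circle}
\|h\|^2=\int_0^{2\pi}\bigl\{(h''+h/4)^2-h^2/32\bigr\}\,dt .
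\end{equation}
Suppose that \eqref{eq:factor} holds with $\cP=\emptyset$. Choose $\theta\in C_c^\infty(-\pi/2,\pi/2)$ whose translates by the multiples of $\pi/2$ add up to one. For $0\le j\le4$, regard $k_j(t)=\theta(t-j\pi/2)\cos(t/2)$ as a function on the circle, so that $k_4=-k_0$. By the locality of $D$,
\[
0\le\sum_{j=0}^3\int_{(j\pi/2,(j+1)\pi/2]}|D(k_j+k_{j+1})|^2d\mu=\sum_{j=0}^3\bigl(\|k_j\|^2+2\ip{k_j}{k_{j+1}}\bigr).
\]
The right side is the integral in \eqref{eq:circle} evaluated at $h=\cos(t/2)$, which equals $-\pi/32$. This is a contradiction.

It follows that the field cannot be obtained by conditioning independent GMRFs on the edges on linear relations at the vertices. Its Cameron--Martin space would then be a subspace of the orthogonal sum of theirs, and Theorem~\ref{thm:general}, applied to each edge, would give \eqref{eq:factor} with $\cP=\emptyset$.
\end{Example}

\section{Discussion}\label{sec:discussion}

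We have shown that, on a metric graph, the construction of Markov fields from linear equations can be reversed. A nondegenerate GMRF of order $p$ is specified by $p$ functions and one measure on each edge, and by a subspace and a quadratic form at each vertex. The generalized Whittle--Mat\'ern fields with integer exponent are one family of such data. The decomposition into independent bridges and a vertex vector with sparse precision, on which the inference methods of \cite{BSWbridge} are based, is available by \eqref{eq:field} for every field in the class.

Two questions remain open. For fields with infinite-dimensional germs, Theorem~\ref{thm:general} gives a factorization, but not a list of the local operators that can occur. For degenerate fields of order $p$, Theorem~\ref{thm:equation} describes the energy on the edges, but we have not classified the possible couplings between edges. Example~\ref{ex:hexagon} shows that on graphs with cycles such a classification cannot be given by local conditions alone.

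\appendix
\section{Auxiliary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $S$ be open, and put $A=H_+(\overline S)$, $B=H_+(\Gamma\setminus S)$ and $C=H_+(\partial S)$. Since $A+B$ is dense in $\cH$, the splitting property is equivalent to the orthogonal decomposition $\cH=C\oplus(A\ominus C)\oplus(B\ominus C)$. This in turn is equivalent to $C^\perp=B^\perp\oplus A^\perp$, which by \eqref{eq:perp} is \eqref{eq:additive} for $U_1=S$ and $U_2=\Gamma\setminus\overline S$.

If $\cH$ is local, then $\cH_c(U_1\cup U_2)$ is the orthogonal sum of $\cH_c(U_1)$ and $\cH_c(U_2)$ for all disjoint open sets, and \eqref{eq:additive} follows by taking closures. The components are as stated, because functions in $\cH_0(U_i)$ vanish outside $U_i$.

Conversely, let $u$ be a GMRF, and let $h_1$ and $h_2$ have disjoint supports, with $h_1+h_2\in\cH$. Choose an open set $S\supset\supp h_1$ whose closure misses $\supp h_2$. Then $h_1+h_2\in\cH_0(\Gamma\setminus\partial S)$, and its two orthogonal components are $h_1$ and $h_2$.
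\end{proof}

\begin{Lemma}\label{lem:paths}
Let $V$ be as in Definition~\ref{def:edge}, let $m\in\cM(V)$, and let $0\le a<b\le\ell$.
\begin{enumerate}
\item Any $x,y\in\R^n$ can be joined on $[a,b]$ by a path of energy $(y-x)^\top(V(b)-V(a))^{-1}(y-x)$.
\item If $m(a)=0$, then $m$ can be made to vanish immediately to the right of $a$ by subtracting a path of arbitrarily small energy that is zero outside $(a,b)$. The analogous statement holds at $b$.
\item If $m$ is $\cI$-orthogonal to all paths with compact support in $(a,b)$, then $m=c+Vd$ on $(a,b)$ for some $c,d\in\R^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For i, take $f$ equal to the constant $(V(b)-V(a))^{-1}(y-x)$. For ii, subtract the path that equals $m$ on $[a,a+\delta]$ and then returns to zero on $[a+\delta,b]$ as in i. Its energy tends to zero with $\delta$. For iii, write $dm=dV\,f$. By ii, $f$ is orthogonal in $L_2(V)$ on $(a,b)$ to every $g$ with $\int_a^bdV\,g=0$. These $g$ form the orthogonal complement of the constants, so $f$ is constant.
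\end{proof}

\begin{Lemma}\label{lem:wronskian}
Let $(\varphi,\mu)$ be a differential pair of order $p$ on $e$, where $\mu$ has full support and $\int|w|^2d\mu<\infty$. Put $V(t)=\int_0^tww^\top d\mu$. Then $(\varphi,V)$ is an edge model. For $m\in\cM(V)$, the function $h=\varphi^\top m$ belongs to $C^{p-1}(e)$ and satisfies $Jh=\Phi m$.
\end{Lemma}

\begin{proof}
For $k\le p-2$ we have $w^\top\varphi^{(k)}=0$. The product rule therefore gives $d((\varphi^{(k)})^\top m)=(\varphi^{(k+1)})^\top m\,dt$. This proves that $Jh=\Phi m$, and observability follows.

It remains to check that the increments of $V$ are positive definite. If $c^\top(V(b)-V(a))c=0$ with $a<b$, then $c\perp w$ on $(a,b)$. For $p=1$ this gives $c=0$. For $p\ge2$ we can write $c=\sum_{k\le p-2}y_k\varphi^{(k)}$ on $(a,b)$. The coefficients $y_k$ are $C^1$, because the vectors in the sum are $C^1$ and linearly independent. Differentiating, and using the independence of $\varphi,\dots,\varphi^{(p-1)}$, gives $y_{p-2}=0$ and $y_{k-1}=-y_k'$ for $1\le k\le p-2$. Hence $c=0$.
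\end{proof}

\end{document}
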